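# A short proof of the boundary Schur–Weyl duality for orientifold KLR algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Appel and Przeździecki constructed a functor from modules over orientifold KLR algebras to modules over a quantum affine symmetric pair, compatible with the Kang–Kashiwara–Kim functor. We give a short, self-contained proof. The R- and K-matrices, with their poles cleared, satisfy the undeformed braid relations, and we read the orientifold KLR relations off from these. All correction terms in the length-four relation come from one commutator identity. The same argument proves the Kang–Kashiwara–Kim theorem.

## 1. Introduction

Kang, Kashiwara and Kim [KKK] attached a KLR algebra to the poles of the R-matrices of a family of modules over a quantum affine algebra $U$. They constructed a monoidal functor $\mathsf F$ from its modules to $U$-modules.

Appel and Przeździecki [AP] proved a boundary version for a quantum symmetric pair $B\subset U$. It uses K-matrices and the orientifold KLR algebras of [VV, PW, Pr]. Their main result [AP, Theorems 7.2.1 and 7.3.2] constructs a bimodule, hence a functor ${}^\theta\mathsf F$, and shows that ${}^\theta\mathsf F$ is a functor of module categories over $\mathsf F$.

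**The known proof.** The proof in [AP] is the only one I know. It has four ingredients.

1. The orientifold KLR algebra is embedded in a skew group algebra by means of its polynomial representation. This is imported from [Pr, Proposition 2.7]. There the length-four relation is checked in six cases, three of them by expanding both fourfold products. The type A relations are imported from [Ro].
2. The symmetry of the quiver is deduced from a Drinfeld twist in the theory of universal K-matrices [AV].
3. Stability of a lattice is checked in four cases, in an explicit local coordinate.
4. The theorem of [KKK] is quoted, and the two functors are compared through a change of coordinate.

Related operator algebras are studied in [Sa, Li, SSX], for purposes other than this duality.

**What is new.** We keep the construction of [KKK, AP] and give a proof that quotes none of these results.

The main change is to ingredient 1. The undeformed braid relations say that a KLR generator slides through a product of intertwiners. For the length-four relation, this gives the single identity (8) below, which contains all three correction terms. No product of four KLR generators is expanded.

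Ingredient 2 becomes a short consequence of the reflection equation. Ingredient 3 becomes one argument, valid for R- and K-matrices alike and in any coordinate. Both functors are then built at once in the same coordinate, which removes ingredient 4. Nothing specific to quantum groups is used.

The intertwiners are those of [KKK, §1.3.1]. The idea of deriving KLR relations from braid relations of intertwiners appears in type A in [BK, KP], and for Hecke algebras of type B in [PW]. Steps 4 and 5 below follow the ideas of [KKK, AP].

Section 4 matches our statement with the printed one. It shows that two provisos in the compatibility statement, finite dimension and a common coordinate, cannot be removed. That section is not part of the proof.

## 2. The theorem

### 2.1. The data

Let $\Bbbk$ be a field of characteristic $0$. Let $U$ be a $\mathbb Z$-graded bialgebra and $B\subset U$ a subalgebra with $\Delta(B)\subset B\otimes U$. In [AP], $U=U_qL\mathfrak g$ and $B=U_q\mathfrak k$.

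For a $U$-module $V$ and a unit $z$ of a commutative $\Bbbk$-algebra, let $V(z)$ be the scalar extension of $V$ on which an element $u$ of degree $d$ acts as $z^du$.

Let $J$ be a set with an involution $\theta$. For $i,j\in J$ we are given finite-dimensional $U$-modules $V_i$, scalars $X_i\in\Bbbk^\times$ with $X_{\theta i}=X_i^{-1}$, and matrices of rational functions $R_{ij}$ and $K_i$. We assume the following.

**(H1)** The map $R_{ij}(w/z):V_i(z)\otimes V_j(w)\to V_j(w)\otimes V_i(z)$ is $U$-linear. The map $K_i(z):V_i(z)\to V_{\theta i}(z^{-1})$ is $B$-linear.

**(H2)** Unitarity holds: $R_{ji}(z^{-1})R_{ij}(z)=1$ and $K_{\theta i}(z^{-1})K_i(z)=1$. The Yang–Baxter equation holds, and so does the reflection equation
$$R_{\theta j,\theta i}(w/z)\,K_j(w)\,R_{\theta i,j}(zw)\,K_i(z)=K_i(z)\,R_{\theta j,i}(zw)\,K_j(w)\,R_{ij}(w/z),\tag{1}$$
where each $K$ acts on the first tensor factor.

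**(H3)** $R_{ii}(1)=1$, and $K_i(X_i)=1$ if $\theta i=i$.

These are the properties of an enhanced $J$-datum used in [AP]; see §4.1.

Let $d_{ij}\ge0$ be the order of the pole of $R_{ij}$ at $X_j/X_i$. Let $d_i\ge 0$ be the order of the pole of $K_i$ at $X_i$. The quiver of [AP] has $d_{ij}$ arrows $i\to j$ and framing $\boldsymbol\lambda(i)=d_{\theta i}$. Its polynomials are
$$Q_{ij}(u,v)=\delta_{i\ne j}(v-u)^{d_{ij}}(u-v)^{d_{ji}},\qquad Q'_i(u)=\delta_{i\ne\theta i}\,u^{d_i}(-u)^{d_{\theta i}}.$$

### 2.2. The algebras

The Weyl group $W_n=\langle s_0,\dots,s_{n-1}\rangle$ of type B acts on words $\nu\in J^n$ and on variables $x_1,\dots,x_n$. For $k\ge1$, $s_k$ exchanges positions $k$ and $k+1$. The reflection $s_0$ sends $\nu_1$ to $\theta\nu_1$ and $x_1$ to $-x_1$. Put
$$\alpha_0=x_1,\qquad \alpha_k=x_k-x_{k+1}\quad(k\ge1).$$

Let $\beta\subset J^n$ be a $W_n$-orbit; these orbits correspond to the self-dual dimension vectors of [AP]. The *orientifold KLR algebra* ${}^\theta\mathcal R(\beta)$ [AP, Definition 5.2.2] has generators $e(\nu)$ for $\nu\in\beta$, together with $x_1,\dots,x_n$ and $\tau_0,\dots,\tau_{n-1}$. Write $\varepsilon_k=\sum_{s_k\nu=\nu}e(\nu)$. The relations are as follows.

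**(R1)** The $e(\nu)$ are orthogonal idempotents with sum $1$. The $x_l$ commute with them and with each other. Also $\tau_ke(\nu)=e(s_k\nu)\tau_k$.

**(R2)** $\tau_kf-s_k(f)\tau_k=\varepsilon_k\,(s_kf-f)/\alpha_k$ for $f=x_1,\dots,x_n$.

**(R3)** $\tau_0^2e(\nu)=Q'_{\nu_1}(-x_1)e(\nu)$, and $\tau_k^2e(\nu)=Q_{\nu_k\nu_{k+1}}(x_{k+1},x_k)e(\nu)$ for $k\ge1$.

**(R4)** $\tau_k\tau_l=\tau_l\tau_k$ for $|k-l|>1$.

**(R5)** For $k\ge1$, with $(i,j)=(\nu_k,\nu_{k+1})$,
$$(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)=\delta_{\nu_k,\nu_{k+2}}\frac{Q_{ij}(x_{k+1},x_k)-Q_{ij}(x_{k+1},x_{k+2})}{x_k-x_{k+2}}e(\nu).$$

**(R6)** With $(i,j)=(\nu_1,\nu_2)$ and $D=(\tau_1\tau_0)^2-(\tau_0\tau_1)^2$,
$$De(\nu)=\begin{cases}\dfrac{Q'_j(x_2)-Q'_i(x_1)}{x_1+x_2}\,\tau_1e(\nu)&\text{if } j=\theta i\ne i,\\[2ex]\dfrac{Q_{ij}(x_2,-x_1)-Q_{ij}(-x_2,-x_1)}{x_2}\,\tau_0e(\nu)&\text{if } i\ne\theta i,\ j=\theta j,\\[2ex]\dfrac{Q_{ij}(x_2,-x_1)-Q_{ij}(x_2,x_1)}{x_1x_2}\,(x_1\tau_0+1)e(\nu)&\text{if }\theta i=i\ne j=\theta j,\\[2ex]0&\text{otherwise.}\end{cases}$$

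Omitting $\tau_0$ and using an $S_n$-orbit $\gamma$ gives the KLR algebra $\mathcal R(\gamma)$. Both algebras are graded. All we use about the grading is that $\deg x_l=2$.

Given orbits $\beta\subset J^m$ and $\gamma\subset J^n$, let $\beta*\gamma$ be the $W_{m+n}$-orbit containing the words $\nu\mu$ with $\nu\in\beta$ and $\mu\in\gamma$. Let $e$ be the sum of the corresponding idempotents $e(\nu\mu)$. The convolution action is
$$M\triangleleft N={}^\theta\mathcal R(\beta*\gamma)\,e\otimes_{{}^\theta\mathcal R(\beta)\otimes\mathcal R(\gamma)}(M\otimes N),$$
where $\mathcal R(\gamma)$ acts in the last $n$ positions. The convolution product $N'\circ N$ of KLR modules is defined in the same way.

### 2.3. The bimodule

Choose any $h\in\Bbbk[[x]]$ with
$$h(0)=1,\qquad h'(0)\ne0,\qquad h(x)h(-x)=1.$$
For example, $h=e^x$ works. The coordinate of [AP] corresponds to $h=\sqrt{1+x^2/4}-x/2$.

Let $A=\Bbbk[[x_1,\dots,x_n]]$, with fraction field $L$. For $\nu\in J^n$ put $z_l=X_{\nu_l}h(x_l)$ and
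$$\widehat V_\nu=V_{\nu_1}(z_1)\otimes_A\cdots\otimes_AV_{\nu_n}(z_n),\qquad \widehat V^\beta=\bigoplus_{\nu\in\beta}\widehat V_\nu.$$
A tilde in place of the hat denotes extension of scalars to $L$.

**Operators on $\widetilde V^\beta$ act on the right.** The commutative algebra of *scalars* $\mathbb L=\bigoplus_{\nu\in\beta} Le(\nu)$ acts with $e(\nu)$ the projection onto $\widetilde V_\nu$. The group $W_n$ acts on $\mathbb L$ by $w(fe(\nu))=w(f)e(w\nu)$.

On $\widetilde V_\nu$, let $C_0$ be $K_{\nu_1}(z_1)$ acting in the first factor. For $k\geq1$, let $C_k$ be $R_{\nu_k\nu_{k+1}}(z_{k+1}/z_k)$ acting in factors $k$ and $k+1$. Define
$$vS_k=s_k(C_kv)\in\widetilde V_{s_k\nu}\qquad(v\in\widetilde V_\nu),$$
where $s_k$ acts on the coefficients in $L$.

As in [AP], we allow arbitrary power series $c_{ij}(u,v)$ and $c_i(u)$ such that
$$c_{ij}(u,v)c_{ji}(v,u)=c_i(u)c_{\theta i}(-u)=1,\qquad c_{ij}(u,v)=c_{\theta j,\theta i}(-v,-u),$$
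with $c_{ii}=1$, and with $c_i=1$ if $\theta i=i$. One may take them all equal to $1$. Put
$$\pi_{ij}(u,v)=(u-v)^{d_{ij}}c_{ij}(u,v),\qquad \pi_i(u)=(-u)^{d_i}c_i(u).$$
Let $p_k\in\mathbb L$ have $\nu$-component $\pi_{\nu_k\nu_{k+1}}(x_k,x_{k+1})$ if $k\ge1$, and $\pi_{\nu_1}(x_1)$ if $k=0$. By (H3), this component is $1$ when $s_k\nu=\nu$. Finally set
$$\varphi_k=p_kS_k,\qquad a_k=\alpha_k\varepsilon_k+(1-\varepsilon_k),\qquad \tau_k=(\varphi_k-\varepsilon_k)\,a_k^{-1}.\tag{2}$$
Thus on $\widetilde V_\nu$ we have $\tau_k=\varphi_k$ if $s_k\nu\ne\nu$, and $\tau_k=(S_k-1)\alpha_k^{-1}$ if $s_k\nu=\nu$.

**Theorem** ([AP]; part (d) is due to [KKK]).

(a) *The operators (2) make $\widetilde V^\beta$ a $(B,{}^\theta\mathcal R(\beta))$-bimodule.*

(b) *The subspace $\widehat V^\beta$ is a sub-bimodule.*

(c) *The formula ${}^\theta\mathsf F(M)=\widehat V^\beta\otimes_{{}^\theta\mathcal R(\beta)}M$, summed over $\beta$, defines a right exact functor from graded modules to $B$-modules. It preserves finite-dimensionality.*

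(d) *The same formulas with $k\ge1$ give $(U,\mathcal R(\gamma))$-bimodules $\widehat V^\gamma$, and a functor $\mathsf F$ to $U$-modules with the same properties. It is monoidal on finite-dimensional graded modules.*

(e) *For graded modules $M$ and $N$, with $N$ finite-dimensional, there is a natural isomorphism*
$${}^\theta\mathsf F(M)\otimes\mathsf F(N)\cong{}^\theta\mathsf F(M\triangleleft N),$$
*compatible with the associativity and unit constraints. So ${}^\theta\mathsf F$ is a functor of module categories over $\mathsf F$.*

## 3. Proof

### Step 1. Symmetry of the quiver

Put $w=tz$ in (1), and view both sides as functions of $t$ over the field $\Bbbk(z)$. The factors with argument $z$, $tz$ or $tz^2$ are regular and invertible at every $t\in\Bbbk^\times$, because those arguments remain transcendental over $\Bbbk$. Hence $R_{ij}(t)$ and $R_{\theta j,\theta i}(t)$ have poles of the same order at $X_j/X_i=X_{\theta i}/X_{\theta j}$. Therefore
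$$d_{ij}=d_{\theta j,\theta i},\qquad \pi_{ij}(u,v)=\pi_{\theta j,\theta i}(-v,-u).\tag{3}$$
In particular, $\theta$ extends to a contravariant involution of the quiver.

### Step 2. The undeformed braid relations

By (H1) and $\Delta(B)\subset B\otimes U$, the map $C_k$ is $B$-linear. It exchanges the spectral parameters $z_k,z_{k+1}$, or inverts $z_1$. The substitution $s_k$ turns the resulting parameters into those of $\widetilde V_{s_k\nu}$; for $k=0$ this uses $(X_ih(x))^{-1}=X_{\theta i}h(-x)$. So $S_k$ commutes with $B$, and hence so do $\varphi_k$ and $\tau_k$. For $k\ge1$ they commute with $U$.

In a product of the $S_k$, move all the substitutions to the end. What remains is a composite of R- and K-matrices, each evaluated at the spectral parameters of the factors on which it acts. Thus (H2) says that the $S_k$ satisfy the Coxeter relations of $W_n$.

By construction,
$$\varphi_kf=s_k(f)\varphi_k\quad(f\in\mathbb L),\qquad \varphi_k^2=p_k\,s_k(p_k).\tag{4}$$

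*The $\varphi_k$ satisfy the braid relations of $W_n$.* Since the $S_k$ do, we need only compare the scalar factors on the two sides, collected on the left. For distant indices there is nothing to check. In the length-three relation, both sides have one factor $\pi_{\nu_a\nu_b}(x_a,x_b)$ for each pair $a<b$ of the three positions. In the length-four relation, with $(i,j)=(\nu_1,\nu_2)$, the two sides have the factors
$$\pi_i(x_1)\,\pi_{\theta i,j}(-x_1,x_2)\,\pi_j(x_2)\,\pi_{\theta j,\theta i}(-x_2,-x_1)$$
and
$$\pi_{ij}(x_1,x_2)\,\pi_j(x_2)\,\pi_{\theta j,i}(-x_2,x_1)\,\pi_i(x_1).$$
These agree by (3).

### Step 3. The KLR relations

**Relations (R1)–(R3).** Since $\tau_k+\varepsilon_k\alpha_k^{-1}=\varphi_ka_k^{-1}$, equation (4) gives
$$[\tau_k,f]=(s_kf-f)(\tau_k+\varepsilon_k\alpha_k^{-1})\qquad(f\in\mathbb L).\tag{5}$$
Taking $f=e(\nu)$ and $f=x_l$ gives (R1) and (R2). Also, $\tau_k$ commutes with every $s_k$-invariant scalar.

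If $s_k\nu\ne\nu$, then (R3) is the second equation of (4). If $s_k\nu=\nu$, then $\tau_k^2=-(S_k-1)(S_k+1)\alpha_k^{-2}=0$ on $\widetilde V_\nu$, as required.

**Sliding.** Write a braid relation as $\varphi_k\Phi=\Phi\varphi_{k'}$, where $\Phi$ is a product of one, two or three $\varphi$'s. The element of $W_n$ underlying $\Phi$ sends $\alpha_{k'}$ to $\alpha_k$ and conjugates $s_{k'}$ to $s_k$. So it sends $\varepsilon_{k'},a_{k'}$ to $\varepsilon_k,a_k$. By (2) and (4), it follows that $\tau_k\Phi=\Phi\tau_{k'}$. Explicitly,
$$\begin{aligned}\tau_k\varphi_l&=\varphi_l\tau_k&&(|k-l|>1),\\ \tau_k\varphi_l\varphi_k&=\varphi_l\varphi_k\tau_l&&(|k-l|=1,\ k,l\ge1),\\ \tau_k\varphi_l\varphi_k\varphi_l&=\varphi_l\varphi_k\varphi_l\tau_k&&(\{k,l\}=\{0,1\}).\end{aligned}\tag{6}$$
We need one more formula. On any summand where the two outer factors $\varphi_l$ equal $\tau_l$, substituting $\varphi_k=\tau_ka_k+\varepsilon_k$ gives
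$$\varphi_l\varphi_k\varphi_l=\tau_l\tau_k\tau_l\,s_l(a_k)+\tau_l^2\,s_l(\varepsilon_k).\tag{7}$$

**Relation (R4).** For $|k-l|>1$, the operator $\tau_k$ commutes with $\varphi_l$ by (6). It also commutes with the $s_k$-invariant scalars $\varepsilon_l$ and $a_l$. So it commutes with $\tau_l$.

**Relations (R5), (R6) when both reflections fix $\nu$.** Here the claim is the classical braid relation for divided differences [BGG, De]. We recall a proof.

Let $G$ be the dihedral group of order $2m$ generated by the two reflections. By Step 2, it suffices to prove the relation for the elements $(s_k-1)\alpha_k^{-1}$ of the skew group algebra of $G$ over $E=\Bbbk(x_1,\dots,x_n)$. That algebra acts faithfully on $E$, by linear independence of field automorphisms.

Let $u,v$ be the first two variables moved by $G$. By Galois theory, the monomials $u^av^b$ with $0\le a<m$ and $0\le b\le1$ form a basis of $E$ over $E^G$. Both braid words are $E^G$-linear and lower the degree of polynomials by $m$. So both kill every basis element except $u^{m-1}v$. Both send that monomial to $-1$ if $m=3$, and to $-4$ if $m=4$.

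We exclude this case from now on.

**Relation (R5).** Suppose $\nu_k$ differs from both $\nu_{k+1}$ and $\nu_{k+2}$. Multiply the second line of (6), with $l=k+1$, by $e(\nu)$ on the right. Every $\varphi$ then exchanges two different letters, so it equals the corresponding $\tau$. This gives (R5). The case where $\nu_{k+2}$ differs from the other two letters is symmetric.

There remains $\nu_k=\nu_{k+2}\ne\nu_{k+1}$. By (7), the braid relation for the $\varphi$'s reads
$$\bigl(\tau_k\tau_{k+1}\tau_k\,(x_k-x_{k+2})+\tau_k^2\bigr)e(\nu)=\bigl(\tau_{k+1}\tau_k\tau_{k+1}\,(x_k-x_{k+2})+\tau_{k+1}^2\bigr)e(\nu).$$
By (R3) and $Q_{ji}(u,v)=Q_{ij}(v,u)$, this is (R5).

**Relation (R6).** Let $(i,j)=(\nu_1,\nu_2)$. Put $l=0$ if $j\in\{i,\theta i\}$ and $l=1$ otherwise, and put $k=1-l$. Since $i=j=\theta i$ is excluded, $s_l$ fixes no word in the $\langle s_0,s_1\rangle$-orbit of $\nu$. Restrict to the summands indexed by this orbit. There $\varphi_l=\tau_l$, so (7) holds.

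By (6), $\tau_k$ commutes with the left side of (7). It also commutes with $s_l(a_k)$ and $s_l(\varepsilon_k)$, which are $s_k$-invariant because $s_ls_ks_l$ fixes $a_k$ and $\varepsilon_k$. Hence
$$\boxed{\;[\tau_l\tau_k\tau_l,\tau_k]\;s_l(a_k)=[\tau_k,\tau_l^2]\;s_l(\varepsilon_k).\;}\tag{8}$$

It remains to see that (8) is (R6). The commutator on the left is $D$ if $l=1$, and $-D$ if $l=0$. The commutator on the right is given by (5), since $\tau_l^2$ is a scalar. Multiply (8) by $e(\nu)$ on the right. If $s_k$ does not fix $s_l\nu$, we get $De(\nu)=0$, the last line of (R6). Otherwise there are two possibilities.

* If $l=0$ and $j=\theta i$, we get
$$D\,(x_1+x_2)\,e(\nu)=\bigl(Q'_i(-x_2)-Q'_j(-x_1)\bigr)\tau_1e(\nu).$$
This is the first line of (R6), because $Q'_i(-u)=Q'_{\theta i}(u)$.

* If $l=1$ and $j=\theta j$, we get
$$D\,x_2\,e(\nu)=\bigl(Q_{ij}(x_2,-x_1)-Q_{\theta i,j}(x_2,x_1)\bigr)(\tau_0+\varepsilon_0x_1^{-1})e(\nu).$$
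For $i=\theta i$ this is the third line. For $i\ne\theta i$ it is the second, because $Q_{\theta i,j}(x_2,x_1)=Q_{ij}(-x_2,-x_1)$ by (3).

This proves (a).

### Step 4. The lattice

On $\widetilde V_\nu$, the matrix $C_k$ is a rational function of one argument $t$, namely $z_1$ or $z_{k+1}/z_k$. Let $t_0$ be the constant term of $t$. Since $h'(0)\ne0$, the series $h(u)-h(v)$ is a unit times $u-v$. So $t-t_0$ is a unit of $A$ times $\alpha_k$.

The power of $\alpha_k$ in $p_k$ is the order of the pole at $t_0$. Hence $p_kC_k$ has entries in $A$, and $\varphi_k$ preserves $\widehat V^\beta$.

If $s_k\nu=\nu$, then $C_k\equiv1 \pmod{\alpha_k}$ by (H3), and $s_k$ acts trivially on $A/\alpha_kA$. So $S_k-1$ maps $\widehat V_\nu$ into $\alpha_k\widehat V_\nu$. Thus every $\tau_k$ preserves $\widehat V^\beta$, which proves (b).

Tensor products are right exact. If $M$ is graded and finite-dimensional, the $x_l$ act nilpotently on it. Then $\widehat V^\beta\otimes_{\Bbbk[x_1,\dots,x_n]}M$ is finite-dimensional, and so is its quotient ${}^\theta\mathsf F(M)$. This proves (c).

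Omitting $k=0$ throughout gives the bimodules and the functor in (d).

### Step 5. Tensor products

Put $\mathcal R'={}^\theta\mathcal R(\beta)\otimes\mathcal R(\gamma)$. Call the first $m$ variables $x$ and the last $n$ variables $y$. Concatenation of tensors is a map
$$\iota:\ Y=\widehat V^\beta\otimes_\Bbbk\widehat V^\gamma\longrightarrow Y'=\widehat V^{\beta*\gamma}e .$$
On coefficients it is the inclusion $\Bbbk[[x]]\otimes\Bbbk[[y]]\subset\Bbbk[[x,y]]$. It is a map of $(B,\mathcal R')$-bimodules, because the same formulas define the actions on both sides. Applying $-\otimes_{\mathcal R'}(M\otimes N)$ gives a natural $B$-linear map
$${}^\theta\mathsf F(M)\otimes\mathsf F(N)\longrightarrow{}^\theta\mathsf F(M\triangleleft N).\tag{9}$$

Choose $r\ge1$ with $y_l^rN=0$ for all $l$. Let $I\subset\Bbbk[y]$ be the ideal generated by the elementary symmetric polynomials in $y_1^r,\dots,y_n^r$. These generators kill $N$, and they commute with the action of $\mathcal R'$ by (5). So in forming (9) we may replace $\iota$ by the induced map $Y/YI\to Y'/Y'I$.

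That map is bijective. Indeed, $I$ contains every $y_l^{rn}$, so both coefficient rings reduce modulo $I$ to $\Bbbk[[x]]\otimes(\Bbbk[y]/I)$. Hence (9) is an isomorphism.

The same argument gives $\mathsf F(N')\otimes\mathsf F(N)\cong\mathsf F(N'\circ N)$. All these maps are induced by concatenation, which is associative and has the empty word as unit. So the associativity and unit diagrams commute. This proves (d) and (e). ∎

## 4. Comparison with the statement in [AP]

### 4.1. Hypotheses and conventions

Hypotheses (H1)–(H3) are conditions (P2) and (Q3) of [AP, §6], read through the identifications (Q0). Our $R_{ij}$ includes the flip of tensor factors. We do not need the irreducibility assumptions, or the conditions (P3) and (Q4) on the location of poles.

For $\theta i=i$, condition (Q3) is printed as $K_i(1)=1$, and the proof in [AP] uses it as $K_i(X_i)=1$ with $X_i=\pm1$. This is the right reading. Applying $\tau_0$ to constant vectors shows that (b) forces $K_i(X_i)=1$.

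The operator written $\alpha_k^{-1}(s_k-1)$ in [AP] is read as "apply $S_k-1$, then divide". The other order does not preserve the lattice. The signs in $\pi_{ij}$ and $\pi_i$ are normalized to match (R3).

### 4.2. The two provisos in (e) are necessary

Theorem 7.3.2 of [AP] is printed for all graded modules, although its proof and the introduction of [AP] concern finite-dimensional ones.

Also, [AP] writes $\mathsf F$ in the coordinate $h=1+x$ of [KKK], and changes coordinate inside the proof. Our proof of (d) covers this choice, since $h(x)h(-x)=1$ is needed only for $k=0$. In (e), however, we use the same $h$ for both functors.

The following example shows that (e) is false without either proviso.

Let $U=U_qL\mathfrak{sl}_2$ over $\overline{\mathbb C(q)}$, with generators $E_a,F_a,\kappa_a^{\pm1}$ for $a=0,1$, where $\kappa_0\kappa_1=1$. Use the principal grading and the coproduct
$$\Delta E_a=E_a\otimes1+\kappa_a\otimes E_a,\qquad \Delta F_a=F_a\otimes\kappa_a^{-1}+1\otimes F_a.$$
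Let $B$ be the symmetric pair subalgebra generated by $\kappa_1^{\pm2}$ and $b_a=F_a+qE_{1-a}\kappa_a^{-1}$.

Let $V$ have basis $v_\pm$ with $\kappa_1v_\pm=q^{\pm1}v_\pm$. Here $F_1$ and $E_0$ send $v_+$ to $v_-$, while $E_1$ and $F_0$ send $v_-$ to $v_+$. On $V(z)$ we have
$$b_1v_+=(z+z^{-1})v_-,\qquad b_0v_-=(z+z^{-1})v_+,$$
so $K=1$ satisfies (H1). The normalized R-matrix is the symmetric six-vertex matrix, with poles at $\pm q$. Its values commute with each other, so (1) holds.

Take $J=\{i,j,\theta i,\theta j\}$ with four elements, all modules equal to $V$, $X_i=2$ and $X_j=\sqrt{-1}/2$. There are no arrows and no framing.

In $V(z)\otimes V(w)$, the $q^4$-eigenspace of $\kappa_1^2$ is spanned by $v_+\otimes v_+$. By the coproduct formulas, $b_0b_1$ acts on it by $(z+z^{-1})^2+(w^{-1}+q^{-2}w)(w^{-1}+q^2w)$. Hence $b=b_0b_1-(q+q^{-1})^2$ acts on it by
$$g=z^2+z^{-2}+w^2+w^{-2}.$$

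*The coordinates must agree.* Let
$$N=\mathcal R(\{ij,ji\})\,e(ij)\otimes_{\Bbbk[x_1,x_2]}\Bbbk[x]/(x^3),\qquad x_1\mapsto x,\quad x_2\mapsto -x.$$
This is a finite-dimensional graded module. Its image $\mathsf F(N)$ is $V(z)\otimes V(w)$ over $\Bbbk[x]/(x^3)$, with $z=X_ih(x)$ and $w=X_jh(-x)$.

If $h(x)h(-x)=1$, then $w^2=-z^{-2}$ and $g=0$. If $h=1+x$, then $g=-\tfrac{15}{2}x^2\ne0$. So the two versions of $\mathsf F(N)$ are not isomorphic over $B$. By (e), ${}^\theta\mathsf F(\mathbf 1\triangleleft N)$ is isomorphic to the first version, hence not to the second.

*Finite dimension is needed.* Let $M={}^\theta\mathcal R(\{i,\theta i\})e(i)$ and $N=\mathcal R(\{j\})$. The $q^4$-eigenspaces in the two sides of (9) are $\Bbbk[[x_1]]\otimes\Bbbk[[x_2]]$ and $\Bbbk[[x_1,x_2]]$.

On them $b$ acts by $g=g_1(x_1)+g_2(x_2)$, where each $g_l$ vanishes to order exactly one. So $1-b$ is bijective on the second space. It is not surjective on the first, because
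$$(1-g)^{-1}=\sum_{r\ge0}g_2^{\,r}(1-g_1)^{-r-1}$$
has linearly independent coefficients $(1-g_1)^{-r-1}$, and so is not a finite sum of tensors. Hence the two sides of (9) are not isomorphic.

## References

Numbering in [AP], [KKK] and [Pr] refers to the arXiv versions.

[AP] A. Appel, T. Przeździecki, *Generalized Schur–Weyl dualities for quantum affine symmetric pairs and orientifold KLR algebras*, Adv. Math. 435 (2023), 109383; arXiv:2204.04123.

[AV] A. Appel, B. Vlaar, *Universal K-matrices for quantum Kac–Moody algebras*, Represent. Theory 26 (2022), 764–824.

[BGG] I. N. Bernstein, I. M. Gelfand, S. I. Gelfand, *Schubert cells and cohomology of the spaces G/P*, Russian Math. Surveys 28 (1973), no. 3, 1–26.

[BK] J. Brundan, A. Kleshchev, *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009), 451–484.

[De] M. Demazure, *Invariants symétriques entiers des groupes de Weyl et torsion*, Invent. Math. 21 (1973), 287–301.

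[KKK] S.-J. Kang, M. Kashiwara, M. Kim, *Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras*, Invent. Math. 211 (2018), 591–685; arXiv:1304.0323.

[KP] M. Kashiwara, E. Park, *Affinizations and R-matrices for quiver Hecke algebras*, J. Eur. Math. Soc. 20 (2018), 1161–1193; arXiv:1505.03241.

[Li] Z.-W. Li, *Quiver Demazure algebras I: Residue descent, finite quotients, and PBW bases*, arXiv:2610.08431.

[PW] L. Poulain d'Andecy, R. Walker, *Affine Hecke algebras and generalizations of quiver Hecke algebras of type B*, Proc. Edinb. Math. Soc. 63 (2020), 531–578.

[Pr] T. Przeździecki, *Representations of orientifold Khovanov–Lauda–Rouquier algebras and the Enomoto–Kashiwara algebra*, Pacific J. Math. 322 (2023), 407–441; arXiv:2110.01473.

[Ro] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.

[Sa] J. Sauter, *Generalized quiver Hecke algebras*, arXiv:1306.3892.

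[SSX] Y. Shen, L. Song, R. Xiong, *On weight modules over truncated shifted iYangians*, arXiv:2607.27596.

[VV] M. Varagnolo, E. Vasserot, *Canonical bases and affine Hecke algebras of type B*, Invent. Math. 185 (2011), 593–693.
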